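\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{obs}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}
\newcommand{\RR}{\mathcal R}
\newcommand{\JJ}{\mathcal J}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Existence, compactness and bubbling for mean field equations with a general distribution of vortex intensities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

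\begin{abstract}
\noindent We study the Sawada--Suzuki mean field equation of two-dimensional turbulence on a compact Riemann surface, with vortex intensities distributed according to a probability measure $\PP$ on $[-1,1]$. In positive genus we prove that, for every $\PP$, the equation is solvable for almost every value of the parameter $\la$. We also prove that bubbling solutions occur in every parameter interval of length $\bar\la$, the Moser--Trudinger threshold. In any genus, the blow-up values of $\la$ form a closed null set if $\PP$ is piecewise smooth, and a closed countable set if $\PP$ is piecewise analytic. The proofs use a Borsuk--Ulam argument for the free energy and Sard's theorem for a limit problem on metric trees.
\end{abstract}

\section{Introduction}

\noindent This paper deals with the equation
\begin{equation}\label{eq}
-\Delta_g u=\la\int_I\al\left(\frac{V(\al,x)e^{\al u}}{\int_S V(\al,\cdot)e^{\al u}dv_g}-1\right)d\PP(\al)\quad\text{in }S,\qquad \int_S u\,dv_g=0,
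\end{equation}
on a compact connected Riemann surface $(S,g)$ without boundary and of area one. Here $\la>0$, and $\PP\ne\de_0$ is a Borel probability measure on $I=[-1,1]$. The potential $V:I\times S\to(0,\infty)$ is Borel and of class $C^1$ in $x$, with $\log V$ and $\nabla_xV$ bounded. For $V\equiv1$ the equation was derived by Sawada and Suzuki \cite{SS} within Onsager's statistical theory of point vortices \cite{O}. The unknown is the stream function, $\la$ measures the negative inverse temperature, and $\PP$ is the distribution of the vortex intensities. Solutions are the critical points in $\bar H=\{u\in H^1(S):\int_Su\,dv_g=0\}$ of
$$J_\la=\frac1\la E-\Phi,\qquad E(u)=\frac12\int_S|\nabla u|^2dv_g,\quad \Phi(u)=\int_I\log\Big(\int_SVe^{\al u}dv_g\Big)d\PP(\al).$$

\medskip\noindent For $\PP=\de_1$ one has the classical mean field equation. Its theory rests on two facts: blow-up occurs only for $\la\in8\pi\mathbb N$ \cite{BM,Li,LS}, and solutions exist for all other $\la$ \cite{CL,Dja}. For $\PP$ supported in $\{1,-1\}$, quantization is proved in \cite{JWY} and existence in positive genus in \cite{BJMR}. For two general intensities, compactness and existence in restricted ranges of the parameters are obtained in \cite{J,JY}. Figueroa \cite{F} constructed bubbling solutions for $\PP$ supported in $\{1,-\tau\}$, assuming a stable critical set of a vortex Hamiltonian and certain sign conditions. That work is our starting point. For related systems with finitely many components see \cite{AFHZ,LLWYZ,LZ}.

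\medskip\noindent Much less is known for a general $\PP$. Ohtsuka, Ricciardi and Suzuki \cite{ORS} showed that blow-up sets are finite and found a quadratic identity for the local masses. Ricciardi and Suzuki \cite{RS}, building on \cite{SW}, proved that $J_\la$ is bounded below for $\la<\bar\la$ and unbounded below for $\la>\bar\la$, where
\begin{equation}\label{barla}
\bar\la=\inf\Big\{\frac{8\pi\PP(K)}{(\int_K\al\,d\PP)^2}\ :\ K\subset I\text{ Borel},\ \int_K\al\,d\PP\ne0\Big\}.
\end{equation}
The extremal case and the shape of blowing-up solutions are studied in \cite{STZ,ST1,ST2}. Supercritical existence results are available for Neri's model \cite{DMR,RZ}, in which all intensities share one normalizing integral. For \eqref{eq} with a continuous distribution we know of no such result, of no a priori bound for large $\la$, and of no proof that bubbling occurs at large $\la$. The difficulty is that a bubble may absorb a continuum of intensities. Its mass is then not quantized, and the low sublevels of $J_\la$ have no evident model.

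\medskip\noindent We address these three questions on the whole range $\la>0$. Call $\la>0$ a \emph{blow-up value} if there are solutions $u_n$ of \eqref{eq} with parameters $\la_n\to\la$ and $\|u_n\|_\infty\to\infty$. The set $\BB$ of blow-up values is closed in $(0,\infty)$. By elliptic regularity, the solutions with parameter in a compact subset of $(0,\infty)\setminus\BB$ form a compact subset of $C^2(S)$. Our first result needs no assumption on $\PP$.

\begin{theo}\label{main1}
Let $S$ have positive genus. For every $\PP$ and $V$, problem \eqref{eq} has a solution for almost every $\la>0$, and for every $\la\notin\BB$.
\end{theo}

\noindent We call $\PP$ \emph{piecewise smooth} (\emph{piecewise analytic}) if there is a finite set $Z\subset I$ such that on $I\setminus Z$ the measure $\PP$ has a $C^\infty$ (real analytic) density $p\geq0$, with one-sided limits in $[0,\infty]$ at the points of $Z$. Atoms in $Z$ are allowed. The next result replaces the $8\pi\mathbb N$ quantization. It involves a set $\Lambda(\PP)$, given in Definition \ref{tree}, which depends on $\PP$ alone.

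\begin{theo}\label{main2}
For every $S$, $\PP$ and $V$ one has $\BB\subset\Lambda(\PP)\subset[\bar\la,\infty)$. The set $\Lambda(\PP)$ has measure zero if $\PP$ is piecewise smooth, and it is countable if $\PP$ is piecewise analytic.
\end{theo}

\noindent Finally, bubbling solutions exist without any stability or sign condition.

\begin{theo}\label{main3}
For every $S$, $\PP$ and $V$ one has $\min\BB=\bar\la$. If $S$ has positive genus, then $\BB\cap[\la,\la+\bar\la]\neq\emptyset$ for every $\la>0$.
\end{theo}

\noindent For Theorem \ref{main1} we borrow from \cite{BJMR} the idea of retracting positive and negative vortices towards two disjoint curves. We also use the duality between $J_\la$ and the free energy \cite{RS,SW}, and Struwe's monotonicity trick \cite{St,DJLW}. The new point is that the low sublevels need not be identified. Suitable retractions onto annuli raise the free energy by at most a constant, and the rotations of the annuli then force a linking. For Theorem \ref{main2} we classify no bubbles. We show that, on a logarithmic scale, blowing-up solutions converge to a function on a finite tree. Apart from a small exceptional set, this makes $\la$ a critical value of one of countably many functions of finitely many variables.

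We do not settle existence on the sphere, nor whether $\BB$ is null for every $\PP$. If $V$ does not depend on $x$, then $u=0$ is a solution and only Theorems \ref{main2} and \ref{main3} are of interest.

\medskip\noindent Section \ref{secex} contains consequences and examples. The limit problem is derived in Section \ref{seclim} and analyzed in Section \ref{secred}, which proves Theorem \ref{main2}. Theorems \ref{main1} and \ref{main3} are proved in Sections \ref{secvar} and \ref{secbub}. Two auxiliary lemmas are proved in the appendices.

\section{Consequences and examples}\label{secex}

\noindent Uniform, beta and truncated Gaussian laws, Dirac masses, and finite mixtures of these are piecewise analytic. For all of them the three theorems give the following picture.

\begin{cor}
Let $S$ have positive genus and let $\PP$ be piecewise analytic. Then $\BB$ is closed, countable and unbounded, its least element is $\bar\la$, and its gaps have length at most $\bar\la$. For every $\la\notin\BB$ the set of solutions of \eqref{eq} is compact and not empty.
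\end{cor}

\noindent We now define $\Lambda(\PP)$. Let $T$ be a compact metric tree with finitely many edges and a root $o$. Write $|z|$ for the distance from $z$ to $o$, and $T_z$ for the set of points whose path to $o$ contains $z$. A prime denotes the derivative along an edge in the direction away from $o$.

\begin{dfn}\label{tree}
A \emph{balanced tree} for $(\PP,\la)$ consists of such a tree $T$, a Lipschitz function $U\not\equiv0$ on $T$ with $U(o)=0$, and a nonnegative measure $\mu$ on $T\times I$ with second marginal $\frac{\la}{4\pi}\PP$, such that
\begin{gather}
U'(z)=\int_{T_z\times I}\al\,d\mu,\qquad \frac12U'(z)^2=\mu(T_z\times I)\qquad\text{for a.e. }z\in T,\label{T1}\\
\al U(z)-|z|=\max_{z'\in T}\big(\al U(z')-|z'|\big)\qquad\text{for all }(z,\al)\in\supp\mu.\label{T2}
\end{gather}
We denote by $\Lambda(\PP)$ the set of $\la>0$ for which a balanced tree exists.
\end{dfn}

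\noindent If $\PP=\de_1$, then \eqref{T1} gives $\mu(T_z\times I)\in\{0,2\}$ a.e., and by \eqref{T2} the root carries no mass. Hence $\Lambda(\de_1)\subset8\pi\mathbb N$. We recover the classical quantization, and we see that the length $\bar\la=8\pi$ in Theorem \ref{main3} is optimal.

\medskip\noindent If $\PP$ is uniform on $[0,1]$, then $\bar\la=27\pi$, attained by $K=[\frac13,1]$. Here $\Lambda(\PP)\not\subset\bar\la\mathbb N$. Indeed, let $b\approx0.8085$ solve $32b^3=27(1-b)(1+b)^2$. Attach to the root two edges on which $U$ has slopes $s_1=\frac4{1+b}$ and $s_2=\frac3b$, with lengths $(bs_i-1)^{-1}$. Place the intensities in $(b,1)$ at the first leaf, those in $(\frac b3,b)$ at the second, and the rest at the root. This is a balanced tree for $\la=27\pi/b^3\approx51.09\,\pi$. We do not claim that every point of $\Lambda(\PP)$ is a blow-up value.

\medskip\noindent Balanced trees on which $U$ is curved lead to our last example. It is asked in \cite{STZ} whether $J_{\bar\la}$ is always bounded below. This holds for finitely supported $\PP$ \cite{SW} and when $\supp\PP\subset(\frac12,1]$ \cite{STZ}; see also \cite{ST2}. In general the answer is negative.

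\begin{prop}
For $\PP=\frac14\de_1+\frac18\al^{-3}\mathbf 1_{(1/4,1/2)}\,d\al$ one has $\bar\la=32\pi$ and $\inf J_{\bar\la}=-\infty$.
\end{prop}

\begin{proof}
For $K=[b,1]$ with $\frac14\le b\le\frac12$ we have $\PP(K)=\frac1{16b^2}$ and $\int_K\al\,d\PP=\frac1{8b}$, so the quotient in \eqref{barla} is $32\pi$. These sets maximize $\int_K\al\,d\PP$ for given $\PP(K)\ge\frac14$. If $\PP(K)<\frac14$, the quotient is at least $8\pi/\PP(K)$. Thus $\bar\la=32\pi$.

Let $U(s)=4s-s^2$ on $[0,1]$ and $U=3$ on $[1,\infty)$. In an isothermal disc $\{|y|\le1\}$ put $t=2\log\frac1{|y|}$ and $u=LU(t/L)$, and extend $u$ by zero. Since $0\le u\le4t$, its mean $\bar u$ stays bounded as $L\to\infty$. Moreover $E(u)/\bar\la=\frac{L}{16}\int_0^1U'^2=\frac7{12}L$. Let $\phi(\al)=\max_s(\al U(s)-s)$. Then $\phi(1)=2$ and $\phi(\al)=\frac{(4\al-1)^2}{4\al}$ on $(\frac14,\frac12)$, so that $\int\phi\,d\PP=\frac7{12}$. The integral $\int_0^\infty e^{\al u-t}dt$ is at least $e^{2L}$ for $\al=1$. For $\al\in(\frac14,\frac12)$ the integrand is a Gaussian on $[0,L]$ centered in that interval, so the integral is at least $c\sqrt L\,e^{L\phi(\al)}$. Hence $J_{\bar\la}(u-\bar u)\le-\frac38\log L+C$.
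\end{proof}

\section{The limit of blowing-up solutions}\label{seclim}

\noindent Let $d$ be the distance of $S$ and $G$ the Green function of $-\Delta_g$ with zero mean. Recall that $G=\frac1{2\pi}\log\frac1d+O(1)$ and $|\nabla G|\le C/d$, and that $G(x,y)+\frac1{2\pi}\log|x-y|$ is smooth in isothermal coordinates. We omit $dv_g$ from now on and write $G\om=\int_SG(\cdot,y)\om(y)$. For $u\in\bar H$ and for a function $\rho$ on $I\times S$ set
$$\rho_u=\frac{Ve^{\al u}}{\int_SVe^{\al u}},\qquad f_\rho=\int_I\rho\,d\PP,\qquad\om_\rho=\int_I\al\rho\,d\PP.$$
Then \eqref{eq} reads $u=\la G\om_{\rho_u}$.

Consider solutions $u_n$ with $\la_n\to\la>0$ and $\|u_n\|_\infty\to\infty$. We pass to subsequences freely and mostly drop the index $n$. Constants do not depend on $n$. The functions $f=f_{\rho_u}$ and $\om=\om_{\rho_u}$ satisfy $|\om|\le f$, $\int_Sf=1$ and
\begin{equation}\label{harn}
f(x)\le Ce^{|u(x)-u(y)|}f(y),\qquad|\nabla u(x)|\le C\Big(r\sup_{B_r(x)}f+\frac1r\Big)\quad\text{for all }r>0.
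\end{equation}
Since $\|u\|_\infty\le C\max f$, we have $\ep:=(\max f)^{-1/2}\to0$. We begin with a version of the usual selection process, compare \cite{JY,LWZ}.

\begin{lem}\label{select}
There are finitely many sequences of points $x_1,\dots,x_N$ such that
$$\int_{B_\ep(x_1)}f\ge c>0,\qquad f\le C\de^{-2}\ \text{ in }S,\qquad\text{where }\ \de(x)=\max\{\ep,\min_jd(x,x_j)\}.$$
\end{lem}

\begin{proof}
Call $x$ a peak if its radius $r=f(x)^{-1/2}$ is at most $1$ and $f\le4f(x)$ in $B_{2r}(x)$. By \eqref{harn} we then have $|\nabla u|\le C/r$ and $f\ge cr^{-2}$ in $B_r(x)$, so $\int_{B_r(x)}f\ge c$. A maximum point $x_1$ of $f$ is a peak of radius $\ep$.

Suppose that $x_1,\dots,x_m$ are peaks with radii $r_j$ and disjoint balls $B_{r_j}(x_j)$. Put $d_m=\min_{j\le m}d(\cdot,x_j)$. If $\max fd_m^2$ is bounded, we are done. Otherwise we may assume that it tends to infinity, and we let $x_{m+1}$ attain it. Then $r_{m+1}=o(d_m(x_{m+1}))$, so $x_{m+1}$ is a peak. It lies outside each $B_{2r_j}(x_j)$, because $fd_m^2\le16$ there. Hence its ball is disjoint from the previous ones. As $\int_Sf=1$, the process stops.
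\end{proof}

\begin{prop}\label{limit}
For every $\PP$ there holds $\BB\subset\Lambda(\PP)\subset[\bar\la,\infty)$.
\end{prop}

\begin{proof}
\emph{Step 1: the tree.} Let $L=2\log\frac1\ep$ and define $h:S\to[0,1]^N$ by
$$h_j(x)=\frac2L\log^+\frac1{\max\{\ep,d(x,x_j)\}}.$$
We may assume that the $x_j$ converge and that $h_i(x_j)\to t_{ij}$. Then $t_{ij}=t_{ji}$, $t_{ii}=1$ and $t_{ik}\ge\min\{t_{ij},t_{jk}\}$. Consider the paths $\gamma_j(t)=(\min\{t,t_{ij}\})_{i=1}^N$ for $0\le t\le1$. One has $\gamma_i(t)=\gamma_j(t')$ exactly when $t=t'\le t_{ij}$. So their union $T$ is a tree with root $0$ and $|z|=\max_jz_j$. Put $z\wedge z'=\max_j\min\{z_j,z_j'\}$ for $z,z'\in[0,1]^N$. For $z=\gamma_j(t)$ and $z'\in T$ we have
\begin{equation}\label{wedge}
z\wedge z'=\min\{t,z_j'\},\qquad T_z=\{z'\in T:z_j'\ge t\}.
\end{equation}
If $x_j$ is the selected point nearest to $x$, then $d(x,x_i)$ is within a factor $2$ of $\max\{d(x,x_j),d(x_i,x_j)\}$ for all $i$. Thus $h(x)=\gamma_j(h_j(x))+o(1)$, uniformly in $x$.

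Let $\mu_n$ be the image of $\frac{\la_n}{4\pi}\rho_u\,dv_g\,d\PP$ under $(x,\al)\mapsto(h(x),\al)$. We may assume that $\mu_n\rightharpoonup\mu$. The limit is supported in $T\times I$ and has second marginal $\frac\la{4\pi}\PP$. Define
$$U(z)=\int(z\wedge z')\,\al\,d\mu(z',\al),\qquad z\in[0,1]^N.$$
This function is Lipschitz and vanishes at $0$. By \eqref{wedge} it satisfies the first identity in \eqref{T1}.

\medskip\noindent\emph{Step 2: convergence of $u$.} Since $\de$ is $1$-Lipschitz, $f\le C\de(x)^{-2}$ in $B_{\de(x)/2}(x)$. Therefore $\int_Sf(y)\log^+\frac{\de(x)}{d(x,y)}\le C$, and
$$u(x)=\frac{\la_n}{2\pi}\int_S\om(y)\log\frac1{\max\{d(x,y),\de(x)\}}+O(1).$$
The maximum here is within a factor $2$ of $\min_j\max\{\ep,d(x,x_j),d(y,x_j)\}$. So the logarithm equals $\frac L2\,h(x)\wedge h(y)+O(1)$. As the kernel $\wedge$ is Lipschitz, we obtain
\begin{equation}\label{conv}
u/L-U\circ h\to0\quad\text{uniformly in }S.
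\end{equation}

\noindent\emph{Step 3: proof of \eqref{T2}.} Let $z'=\gamma_j(t)$ and $r=e^{-Lt/2}$. For a small fixed $\theta>0$, the set $B_r(x_j)\setminus\bigcup_iB_{\theta r}(x_i)$ has area at least $cr^2$, and $h=z'+o(1)$ on it. By \eqref{conv},
$$\int_SVe^{\al u}\ge e^{L(\al U(z')-|z'|-o(1))}\quad\text{uniformly in }\al.$$
On the other hand, $\{|h|\ge s\}$ has area at most $Ce^{-Ls}$ for every $s$. So for $z\in T$ and $\eta>0$,
$$\int_{\{\|h-z\|_\infty<\eta\}}Ve^{\al u}\le e^{L(\al U(z)-|z|+C\eta+o(1))}.$$
If $\al U(z)-|z|<\al U(z')-|z'|$, it follows that the $\mu_n$-measure of a neighborhood of $(z,\al)$ tends to zero. This is \eqref{T2}.

\medskip\noindent\emph{Step 4: the second identity in \eqref{T1}.} We apply the symmetrization argument of \cite{ORS} at each scale. Let $z=\gamma_j(t)$ with $0<t<1$ and $\mu\{z_j'=t\}=0$, and let $r=e^{-Lt/2}$. All balls below are centered at $x_j$. For every fixed $\theta>0$,
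\begin{equation}\label{masses}
\frac{\la_n}{4\pi}\int_{B_{\theta r}}f\to\mu(T_z\times I),\qquad\frac{\la_n}{4\pi}\int_{B_{\theta r}}\om\to U'(z).
\end{equation}
In particular $\int_{B_{4r}\setminus B_{\theta r}}f\to0$. Use isothermal coordinates that are isometric at $\lim x_j$. Let $X(x)=\chi(|x-x_j|/r)(x-x_j)$, where $\chi$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Since $\nabla f=\om\nabla u+O(f)$ and $|X|\le Cr$, integration by parts gives
$$\int_Sf\operatorname{div}_gX=-\frac{\la_n}2\int_S\int_S\Gamma(x,y)\om(x)\om(y)+o(1),\qquad\Gamma=d_xG[X(x)]+d_yG[X(y)].$$
Both $\Gamma$ and $\operatorname{div}_gX$ are uniformly bounded, because $X$ is uniformly Lipschitz. Let $\theta<\frac12$. If $x,y\in B_{\theta r}$, then $\operatorname{div}_gX(x)=2+o(1)$ and $\Gamma=-\frac1{2\pi}+o(1)$. If one point is in $B_{\theta r}$ and the other is outside $B_{4r}$, then $|\Gamma|\le C\theta$. If both are outside $B_{4r}$, then $\Gamma=0$. Hence
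$$2\int_{B_{\theta r}}f=\frac{\la_n}{4\pi}\Big(\int_{B_{\theta r}}\om\Big)^2+O(\theta)+o(1).$$
Using \eqref{masses} and letting $\theta\to0$, we get $2\mu(T_z\times I)=U'(z)^2$. By Lemma \ref{select}, $\mu\{z_1'=1\}>0$, so $U'\ne0$ a.e.\ along $\gamma_1$. Thus $(T,U,\mu)$ is balanced and $\la\in\Lambda(\PP)$.

\medskip\noindent\emph{Step 5: the lower bound.} In any balanced tree choose $z$ where \eqref{T1} holds and $U'(z)\ne0$. The second marginal of $\mu|_{T_z\times I}$ is $\frac\la{4\pi}\vartheta\PP$ with $0\le\vartheta\le1$. By \eqref{T1}, $\la(\int\al\vartheta\,d\PP)^2=8\pi\int\vartheta\,d\PP>0$. Apply \eqref{barla} to the sets $\{\vartheta>s\}$ and use the Cauchy--Schwarz inequality:
$$\Big(\int\al\vartheta\,d\PP\Big)^2\le\int_0^1\Big(\int_{\{\vartheta>s\}}\al\,d\PP\Big)^2ds\le\frac{8\pi}{\bar\la}\int\vartheta\,d\PP.$$
Hence $\la\ge\bar\la$.
\end{proof}

\section{The reduced energy and proof of Theorem \ref{main2}}\label{secred}

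\noindent In this section $\PP$ is piecewise smooth. We assume $0,\pm1\in Z$, put $p=0$ outside $I$, and set $q(\al)=|\al|^3p(\al)$. We use two forms of Sard's theorem. The critical values of a real $C^\infty$ function on a finite-dimensional manifold form a null set. Those of a real analytic function form a countable set \cite{So}.

Let $\Lambda_0$ be the set of $\la>0$ such that, for some integer $k\ge1$, the number $4\pi k/\la$ is a critical value of $q$ in $I\setminus Z$ or a one-sided limit of $q$ at a point of $Z\setminus\{0\}$. This set is null, and it is countable in the analytic case. If $\la\notin\Lambda_0$, $\al_*\in I\setminus\{0\}$ and $k\ge1$ is an integer, then
\begin{equation}\label{sign}
\tfrac\la{4\pi}q-k\ \text{ has a constant strict sign on a small open interval on each side of }\al_*.
\end{equation}
The next lemma makes the limit problem finite-dimensional.

\begin{lem}\label{finite}
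If $(T,U,\mu)$ is a balanced tree for $(\PP,\la)$ and $\la\notin\Lambda_0$, then the projection of $\supp\mu$ to $T$ is finite.
\end{lem}

\begin{proof}
Suppose not. Then there are $(z_i,\al_i)\in\supp\mu$ such that the $z_i$ are distinct interior points of one edge and converge monotonically to a point $z_*$. Let $\iota\in\{1,-1\}$ be the sign of $|z_i|-|z_*|$. By \eqref{T1}, $U'$ has bounded variation on each edge. Let $s_*$ be its limit at $z_*$ from the side of the $z_i$. At an interior point $z$ of an edge, \eqref{T2} gives
\begin{equation}\label{slope}
\al U'(z-)\ge1\ge\al U'(z+)\qquad\text{if }(z,\al)\in\supp\mu.
\end{equation}
So $s_*\ne0$ and $\al_i\to\al_*=1/s_*$. Changing the signs of $U$ and $\al$ if necessary, we assume $s_*>0$.

For $z\in T$ and $\al>0$ put
$$t(z)=\iota(|z|-|z_*|),\qquad v(z)=U(z_*)-U(z)+s_*(|z|-|z_*|),\qquad y=\iota\Big(s_*-\frac1\al\Big).$$
Then \eqref{T2} says that $z$ maximizes $yt-v$ over $T$. Letting $i\to\infty$ we find $v\ge0$. Let $w$ be the largest convex function on the interval $t(T)$ with $w\circ t\le v$. Then $w\ge0$ and $w(0)=w'(0+)=0$, since $v=o(t)$ along the edge of the $z_i$. Moreover
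\begin{equation}\label{contact}
v(z)=w(t(z))\quad\text{and}\quad y\in\partial w(t(z))\qquad\text{if }(z,\al)\in\supp\mu,\ \al>0.
\end{equation}

For small $t_0$, the set $\{0<t<t_0\}$ is a finite union of disjoint arcs without vertices, each parametrized by $t$. Call such an arc \emph{tangent} if $v=o(t)$ on it as $t\to0$. After decreasing $t_0$, we have $v\ge ct$ on the other arcs, with $c>0$. Let $v_1,\dots,v_k$ be the restrictions of $v$ to the tangent arcs, the first of which contains $z_i$ for large $i$.

On a tangent arc, $dv_j/dt=\iota(s_*-U')$ tends to $0$ as $t\to0$. By \eqref{slope} we may assume that only positive $\al$ occur there. Let $m_j$ be the restriction of $\al\,d\mu$ to the $j$-th arc. By \eqref{T1}, for a.e.\ $t$ the part $(0,t)$ of this arc has $m_j$-measure $\iota(s_*-U')$ and $\mu$-measure $\frac\iota2(s_*^2-U'^2)$. Since $y\al=\iota(s_*\al-1)$, this means that
\begin{equation}\label{arc}
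\frac{dv_j}{dt}=\int_{(0,t)\times I}dm_j,\qquad\frac12\Big(\frac{dv_j}{dt}\Big)^2=\int_{(0,t)\times I}y\,dm_j.
\end{equation}
In particular $v_1>0$, so $w(t(z_i))>0$ by \eqref{contact}. By convexity, $w$ has positive slopes at all $t>0$.

Take a small $t>0$ at which \eqref{arc} holds and $Y=w'(t)$ exists. Then $Y>0$, and $Y\to0$ as $t\to0$. Let $(z,\al)\in\supp\mu$. If $z$ is on a tangent arc and $t(z)<t$, then $0<y\le Y$ by \eqref{contact}. Conversely, if $\al>0$ and $0<y<Y$, then \eqref{contact} gives $0<t(z)<t$ and $v(z)\le Yt(z)$, so $z$ is on a tangent arc. For small $y>0$, the $y$-marginal of $\al\,d\mu$ is $\kappa(y)\,dy$ with $\kappa=\frac\la{4\pi}q(\al)$, because $|d\al/dy|=\al^2$. Summing \eqref{arc} over $j$ therefore gives
$$\sum_{j=1}^k\frac{dv_j}{dt}=\int_0^Y\kappa\,dy,\qquad\frac12\sum_{j=1}^k\Big(\frac{dv_j}{dt}\Big)^2=\int_0^Yy\kappa\,dy.$$
Consequently, for a.e.\ small $t$,
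$$\frac12\sum_{j=1}^k\Big(\frac{dv_j}{dt}-Y\Big)^2=\int_0^Y(Y-y)(k-\kappa)\,dy,\qquad\frac d{dt}\sum_{j=1}^k(v_j-w)=\int_0^Y(\kappa-k)\,dy.$$
By \eqref{sign}, either $\kappa>k$ for all small $y>0$, or $\kappa<k$ for all small $y>0$. The first case contradicts the first identity. The second case contradicts the second identity, because $\sum_j(v_j-w)$ is nonnegative and vanishes at $t=0$.
\end{proof}

\begin{proof}[{\bf Proof (of Theorem \ref{main2})}]
By Proposition \ref{limit} it remains to estimate the size of $\Lambda(\PP)\setminus\Lambda_0$. Take a balanced tree for some $\la\notin\Lambda_0$. By Lemma \ref{finite} we may subdivide $T$ so that $\mu$ is carried by the vertices. Then $U$ is affine on each edge.

Denote the parent of a vertex $z\ne o$ by $z^-$. Introduce variables $X=(t_z,U_z)_{z\ne o}$, with $t_o=U_o=0$, in the open cone $\Omega=\{t_z>t_{z^-}\text{ for all }z\ne o\}$. Define
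$$D(X)=\sum_{z\ne o}\frac{(U_z-U_{z^-})^2}{2(t_z-t_{z^-})},\qquad\Psi(X)=\int_I\max_z(\al U_z-t_z)\,d\PP(\al),$$
where the maximum includes $z=o$. These functions depend only on $\PP$ and on the combinatorial type of $T$. The reduced energy is $D-\frac\la{4\pi}\Psi$.

Let $X_0=(|z|,U(z))_{z\neq o}$, and let $s_z$ be the slope of $U$ between $z^-$ and $z$. By \eqref{T1} and summation along the paths from the root,
$$dD(X_0)[X]=\sum_{z\ne o}\Big[s_z(U_z-U_{z^-})-\frac{s_z^2}2(t_z-t_{z^-})\Big]=\int(\al U_z-t_z)\,d\mu(z,\al)\le\frac\la{4\pi}\Psi(X)$$
for every $X$. By \eqref{T2}, equality holds at $X=X_0$. Since $D$ is homogeneous of degree one, $\frac\la{4\pi}\Psi(X_0)=D(X_0)>0$. Now let $M\ni X_0$ be any submanifold of $\Omega$ such that $\Psi|_M$ is smooth. The function $\frac\la{4\pi}\Psi-dD(X_0)[\,\cdot\,]$ has a minimum at $X_0$, so $dD=\frac\la{4\pi}d\Psi$ on the tangent space of $M$ at $X_0$. Hence
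\begin{equation}\label{crit}
\la\ \text{ is a critical value of }\ 4\pi D/\Psi\ \text{ on }\ M\cap\{\Psi>0\}.
\end{equation}

It remains to cover $\Omega$ by finitely many such manifolds. When $U_z\ne U_{z'}$, put $b_{zz'}=(t_z-t_{z'})/(U_z-U_{z'})$. Partition $\Omega$ according to the signs of all $U_z-U_{z'}$ and $t_z-t_{z'}$, and to the order relations, including equalities, among the $b_{zz'}$ and the points of $Z$. Each part is semialgebraic, hence a finite union of real analytic submanifolds $M$ \cite[Section 2.9]{BCR}.

On such an $M$, the numbers $b_{zz'}$ and the set $Z$ cut $I$ into intervals. On each of these intervals, and at each point of $Z$, the maximum in $\Psi$ is attained at a vertex independent of $X\in M$. Each endpoint is either a fixed point of $Z$ or an analytic function on $M$ with values in one component of $I\setminus Z$. Thus $\Psi|_M$ is smooth, and it is analytic if $\PP$ is piecewise analytic. There are countably many combinatorial types of trees, so \eqref{crit} and Sard's theorem finish the proof.
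\end{proof}

\section{Variational scheme and proof of Theorem \ref{main1}}\label{secvar}

\noindent From now on $\PP$ is arbitrary. Let $\RR$ be the convex set of nonnegative $\rho\in L^2(I\times S,\PP\otimes dv_g)$ with $\int_S\rho(\al,\cdot)=1$ for $\PP$-a.e.\ $\al$, endowed with the $L^2$ topology. By the Moser--Trudinger inequality, the map $u\mapsto\rho_u$ from $\bar H$ to $\RR$ is continuous and bounded on bounded sets. Also, $\Phi$ is weakly sequentially continuous and of class $C^1$, with compact gradient $G\om_{\rho_u}$. Define
$$\mathcal E(\rho)=\int_I\int_S\rho\log\frac\rho V\,d\PP,\qquad F_\la(\rho)=\mathcal E(\rho)-\frac\la2\int_S\om_\rho G\om_\rho,\qquad u_\rho=\la G\om_\rho.$$
The functional $\frac1\la E(u)+\mathcal E(\rho)-\int_Su\om_\rho$ is convex in each variable. Its minimum over $\rho$ is $J_\la(u)$, attained at $\rho_u$. Its minimum over $u$ is the free energy $F_\la(\rho)$, attained at $u_\rho$. It follows that
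\begin{equation}\label{dual}
J_\la(u_\rho)\le F_\la(\rho),\qquad F_\la(\rho_u)\le J_\la(u),\qquad F_\la\big((1-s)\rho+s\rho_{u_\rho}\big)\le F_\la(\rho)\quad(0\le s\le1).
\end{equation}

Let $A_+,A_-$ be disjoint compact subsets of $S$. A \emph{folding} is a pair $\Theta$ of Lipschitz maps $\Theta_\pm:S\to A_\pm$ such that the areas satisfy $|\Theta_\pm^{-1}(B)|\le C|B|$ for all Borel sets $B$. We let $\Theta_*\rho(\al,\cdot)$ be the density of the image of $\rho(\al,\cdot)dv_g$ under $\Theta_+$ if $\al\ge0$, and under $\Theta_-$ if $\al<0$. Appendix A contains the proof of the following lemma.

\begin{lem}\label{fold}
{\rm(i)} For every folding, $\Theta_*:\RR\to\RR$ is continuous and $F_\la(\Theta_*\rho)\le F_\la(\rho)+C$, with $C$ independent of $\rho$.

{\rm(ii)} If $S$ has positive genus, there are disjoint annuli $A_\pm\subset S$, bi-Lipschitz equivalent to $\R/\Z\times[0,1]$, and a folding $\Pi$ such that $\Pi_\pm$ is the identity on $A_\pm$.
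\end{lem}

\noindent Assume that $S$ has positive genus and fix these annuli, with angular coordinate $\theta\in\R/\Z$. Let $\RR_A$ be the set of $\rho\in\RR$ such that $\rho(\al,\cdot)$ vanishes outside $A_+$ for $\al\ge0$ and outside $A_-$ for $\al<0$. Then $\Pi_*$ is a retraction of $\RR$ onto $\RR_A$. Given $\la$, fix an odd prime $\ell\ge\la/2\pi$. For $i\in\Z_\ell$ let $Q_i$ be the part of $A_+\cup A_-$ where $\theta\in[\frac i\ell,\frac{i+1}\ell)$.

\begin{lem}\label{spread}
$F_\la$ is bounded below on the set of $\rho\in\RR_A$ with $\int_{Q_i}f_\rho=\frac1\ell$ for all $i$.
\end{lem}

\begin{proof}
Write $f=f_\rho$. By Jensen's inequality, $\mathcal E(\rho)\ge\int_Sf\log^+f-C$. Choose $r>0$ so that every ball of radius $r$ meets at most two of the $Q_i$. The integral of $f$ over such a ball is at most $2/\ell$. For $d=d(x,y)<r$, comparing $f(y)$ with $r/d$ gives
$$f(y)\log\frac rd\le f(y)\log^+f(y)+\frac rd\log\frac rd.$$
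Multiply by $f(x)$ and integrate over $\{d<r\}$. Since $|\om_\rho|\le f$ and $|G|\le\frac1{2\pi}\log^+\frac rd+C$, we get $\int_S\om_\rho G\om_\rho\le\frac1{\pi\ell}\int_Sf\log^+f+C$. The claim follows from the choice of $\ell$.
\end{proof}

\noindent A \emph{filling} of a continuous map on the sphere $\mathbb S^k$ is a continuous extension to the closed ball $\mathbb B^{k+1}$. The following linking property is the main step.

\begin{prop}\label{link}
Let $S$ have positive genus and let $\inf J_\la=-\infty$. There are an integer $k\ge0$ and a number $M$ with the following property. For every $L$ there is a continuous $\sigma:\mathbb S^k\to\RR_A$ with $F_\la\circ\sigma\le-L$ such that every filling $\gamma$ of $u_\sigma:\mathbb S^k\to\bar H$ satisfies $\max J_\la\circ\gamma>-M$.
\end{prop}

\begin{proof}
Put $\RR_A^M=\RR_A\cap\{F_\la\le-M\}$. By \eqref{dual} and Lemma \ref{fold}, none of these sets is empty. Suppose that the statement fails. Then for all $k$ and $M$ there is $L\ge M$ such that, for every $\sigma:\mathbb S^k\to\RR_A^L$, the map $u_\sigma$ has a filling $\gamma$ with $J_\la\circ\gamma\le-M$. By \eqref{dual}, the segments from $\sigma$ to $\rho_{u_\sigma}$, together with $\rho_\gamma$, form a filling of $\sigma$ in $\RR\cap\{F_\la\le-M\}$. Applying $\Pi_*$ and renaming $M$, we obtain:
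\begin{equation}\label{fill}
\text{for all $k,M$ there is $L$ such that every map $\mathbb S^k\to\RR_A^L$ has a filling in $\RR_A^M$.}
\end{equation}

The group $\Z_\ell$ acts on $\RR_A$ by rotating both annuli through multiples of $1/\ell$. The composition of $\Pi$ with a rotation is a folding. Hence there is $C$ such that the action sends $\RR_A^{M+C}$ into $\RR_A^M$ for all $M$. Let $W$ be the join of $\ell$ copies of $\Z_\ell$. It is an $(\ell-2)$-connected finite complex, and $\Z_\ell$ permutes its simplices freely.

We claim that for all $k$ and $M$ there is an equivariant map from the $k$-skeleton of $W$ to $\RR_A$ with values in $\RR_A^M$. For $k=0$, send one vertex of each orbit into $\RR_A^{M+C}$ and extend by equivariance. To pass from $k$ to $k+1$, take the $L$ given by \eqref{fill} for $k$ and $M+C$, and an equivariant map of the $k$-skeleton with values in $\RR_A^L$. Fill one $(k+1)$-simplex of each orbit in $\RR_A^{M+C}$ and extend by equivariance. This proves the claim.

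By Lemma \ref{spread}, for large $M$ the vector $(\int_{Q_i}f_\rho-\frac1\ell)_{i\in\Z_\ell}$ does not vanish on $\RR_A^M$. Normalizing it, we obtain an equivariant map from $W$ to the unit sphere of $\{\xi\in\R^\ell:\sum\xi_i=0\}$. This sphere has dimension $\ell-2$, and the cyclic action on it is free because $\ell$ is prime. But Dold's theorem \cite{Do} states that, for free actions of a nontrivial finite group, there is no equivariant map from an $m$-connected complex to a complex of dimension at most $m$. This is a contradiction.
\end{proof}

\noindent Let $\eta\in C^1([0,\infty))$ be nondecreasing and put $\JJ_\beta=\eta(E)+\beta E-\Phi$ for $\beta\ge0$. A critical point $u$ of $\JJ_\beta$ solves \eqref{eq} with $1/\la=\eta'(E(u))+\beta$, provided that this number is positive. For a continuous $\gamma_0:\mathbb S^k\to\bar H$ define
\begin{equation}\label{minmax}
c(\beta)=\inf\{\max\JJ_\beta\circ\gamma\ :\ \gamma\text{ is a filling of }\gamma_0\}.
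\end{equation}
This function is finite and nondecreasing, hence differentiable almost everywhere. We need the following form of the monotonicity trick, proved in Appendix B.

\begin{lem}\label{mono}
If $c$ is differentiable at $\beta>0$ and $c(\beta)>\max\JJ_\beta\circ\gamma_0$, then $c(\beta)$ is a critical value of $\JJ_\beta$.
\end{lem}

\begin{proof}[{\bf Proof (of Theorem \ref{main1})}]
Let $\la_*=\sup\{\la:\inf J_\la>-\infty\}$, which is positive by the Moser--Trudinger inequality. For $\la<\la_*$ the functional $J_\la$ is coercive and has a minimizer.

To treat $\la>\la_*$, take $\eta=0$, so that $\JJ_{1/\la}=J_\la$. For each $k$ fix a countable dense subset of $C(\mathbb S^k,\bar H)$. For almost every $\la>\la_*$, the functions \eqref{minmax} associated with all these maps are differentiable at $1/\la$. Fix such a $\la$ and apply Proposition \ref{link} with $L=M+2$. By \eqref{dual}, $J_\la\circ u_\sigma\le-M-2$. Choose $\gamma_0$ in the dense set so close to $u_\sigma$ that $J_\la\le-M-1$ along the linear homotopy between them. Any filling of $\gamma_0$, joined to this homotopy, is a filling of $u_\sigma$. Hence $c(1/\la)\ge-M>\max J_\la\circ\gamma_0$, and Lemma \ref{mono} gives a solution.

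Finally, let $\la\notin\BB$ and take solutions with parameters $\la_n\to\la$. They are uniformly bounded, so a subsequence converges to a solution with parameter $\la$.
\end{proof}

\begin{obs}
The proof of existence for almost every $\la$ uses only that $V$ is nonnegative, bounded, and bounded away from zero on $I\times A_\pm$. It thus allows potentials with finitely many zeros, as in the examples of \cite{F}. Of the asymptotics of $G$ it uses only $-C\le G\le\frac1{2\pi}\log\frac1d+C$, and the matching lower bound on $A_\pm\times A_\pm$. So it also applies in $H_0^1$ to the Dirichlet problem $-\Delta u=\la\om_{\rho_u}$ in a smooth bounded planar domain that is not simply connected, with $A_\pm$ surrounding a hole.
\end{obs}

\section{Proof of Theorem \ref{main3}}\label{secbub}

\noindent Let $\la_0>\bar\la$ and choose $K\subset I$ with $\la_0(\int_K\al\,d\PP)^2>8\pi\PP(K)$. Fix a small ball $B_{r_0}(x_0)$. If $S$ has positive genus, we take it at positive distance from $A_\pm$. For $0<r\le r_0$ let $\zeta_r(\al,\cdot)$ be the uniform probability density on $B_r(x_0)$ if $\al\in K$, and on $B_{r_0}(x_0)$ otherwise. Then $r\mapsto\zeta_r\in\RR$ is continuous and
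\begin{equation}\label{test}
F_{\la_0}(\zeta_r)=\Big[2\PP(K)-\frac{\la_0}{4\pi}\Big(\int_K\al\,d\PP\Big)^2\Big]\log\frac1r+O(1).
\end{equation}
This is bounded above and tends to $-\infty$ as $r\to0$. By \eqref{dual}, the threshold $\la_*=\sup\{\la:\inf J_\la>-\infty\}$ satisfies $\la_*\le\bar\la$.

Given $0<\la<\la'$, we interpolate between $J_\la$ and $J_{\la'}$. Put $\JJ^0=J_\la$ and, for $R>0$,
$$\JJ^R=\eta_R(E)-\Phi,\qquad\eta_R(s)=\frac s\la-\Big(\frac1\la-\frac1{\la'}\Big)\frac{Rs}{R+s}.$$
Then $\JJ^R\le J_\la$ and $|\JJ^R-\JJ^{R'}|\le|R-R'|/\la$. As $R\to\infty$, $\JJ^R\to J_{\la'}$ uniformly on bounded sets. Since $1/\la'\le\eta_R'\le1/\la$, the critical points of $\JJ^R$ solve \eqref{eq} with a parameter in $[\la,\la']$. Note also that
\begin{equation}\label{sup}
\|u\|_\infty\ge\Phi(u)-C\ge-\JJ^R(u)-C.
\end{equation}

\begin{proof}[{\bf Proof (of Theorem \ref{main3})}]
First take $\la<\la_*<\la'$. Each $\JJ^R$ is coercive and has a minimizer, and $\min\JJ^R\to-\infty$ as $R\to\infty$. By \eqref{sup}, $\BB$ meets $[\la,\la']$. Since $\BB$ is closed, $\la_*\in\BB$. Proposition \ref{limit} now gives $\la_*=\bar\la=\min\BB$.

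Next let $S$ have positive genus. For $\la\le\bar\la$ the interval $[\la,\la+\bar\la]$ contains $\bar\la$. So let $\la>\bar\la$. As $\BB$ is closed, it suffices to show that $\BB$ meets $[\la,\la']$, where $\la'=\la+\la_0$ and $\la_0>\bar\la$ is arbitrary. Take $k$, $M$ and $\sigma$ from Proposition \ref{link} at the parameter $\la$, with $L$ large, and set $a=\frac{\la L}{2\la'}$. We claim that
\begin{equation}\label{low}
u_\sigma\ \text{ has a filling on which }\ J_{\la'}\le-2a+C,\quad\text{with $C$ independent of $L$.}
\end{equation}

Put $w_r=\la_0G\om_{\zeta_r}$. For $\rho\in\RR_A$ we have $u_\rho+w_r=\la'G\om_{\tilde\rho}$, where $\tilde\rho=(\la\rho+\la_0\zeta_r)/\la'$. The entropy $\mathcal E$ is convex, and $G$ is bounded on $A_\pm\times B_{r_0}(x_0)$. So \eqref{dual}, at the parameter $\la'$, gives
\begin{equation}\label{sum}
\la'J_{\la'}(u_\rho+w_r)\le\la'F_{\la'}(\tilde\rho)\le\la F_\la(\rho)+\la_0F_{\la_0}(\zeta_r)+C.
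\end{equation}
We contract $u_\sigma$ to a point in three stages.
\begin{itemize}
\item Move along $u_\sigma+sw_{r_0}$ for $0\le s\le1$. The function $w_{r_0}$ is fixed and bounded, and $\int_S\nabla u_\sigma\cdot\nabla w_{r_0}=\la\int_S\om_\sigma w_{r_0}=O(1)$. Thus $J_{\la'}\le J_\la\le-L+C$ along the way.
\item Move along $u_\sigma+w_r$, with $r$ decreasing from $r_0$ to some $r_1>0$. By \eqref{test} and \eqref{sum}, $J_{\la'}\le-2a+C$.
\item Keep $w_{r_1}$ and contract $\sigma$ linearly to a point of the convex set $\RR_A$. This contraction is bounded in $L^2$, so $F_\la$ is bounded above on it. By \eqref{test} and \eqref{sum}, $J_{\la'}\le-2a$ if $r_1$ is small enough.
\end{itemize}
This proves \eqref{low}.

Let $c_R(\beta)$ be the value \eqref{minmax} for $\JJ^R+\beta E$ and $\gamma_0=u_\sigma$. The function $R\mapsto c_R(0)$ is continuous, and $c_0(0)\ge-M$. By \eqref{low}, $\limsup_{R\to\infty}c_R(0)\le-2a+C$. So for large $L$ there is $R>0$ with $c_R(0)=-a$. Since $c_R$ is nondecreasing and upper semicontinuous, $c_R(\beta)\to-a$ as $\beta\downarrow0$. Meanwhile $\max\JJ^R\circ u_\sigma\le-L<-a$.

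Hence Lemma \ref{mono} applies for some $\beta\in(0,1/L)$ with $c_R(\beta)\le-a+1$. It gives a solution $u$ of \eqref{eq} with a parameter in $[(\frac1\la+\frac1L)^{-1},\la']$, and $\|u\|_\infty\ge a-C$ by \eqref{sup}. Letting $L\to\infty$, we find a blow-up value in $[\la,\la']$.
\end{proof}

\section{Appendix A}

\begin{proof}[{\bf Proof (of Lemma \ref{fold})}]
(i) Fix $\al$ and write $\Theta$ for the corresponding map $\Theta_\pm$. The image of $dv_g$ has a density $j\le C$. The image of $\rho(\al,\cdot)dv_g$ has density $j\bar\rho$, where $\bar\rho\circ\Theta$ is the conditional expectation of $\rho(\al,\cdot)$ given $\Theta$. By Jensen's inequality,
$$\int_S(j\bar\rho)^2\le C\int_S\rho^2,\qquad\int_Sj\bar\rho\log(j\bar\rho)\le\int_S\rho\log\rho+\log C.$$
So the linear map $\Theta_*$ is continuous in $L^2$, and $\mathcal E(\Theta_*\rho)\le\mathcal E(\rho)+C$.

Write $\om_\rho=\om_+-\om_-$ with $\om_\pm=\int_I\max\{\pm\al,0\}\rho\,d\PP$. These functions are nonnegative and have integral at most $1$. Let $\tilde\om_\pm$ be their images under $\Theta_\pm$, so that $\om_{\Theta_*\rho}=\tilde\om_+-\tilde\om_-$. Then
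$$\int_S\om_\rho G\om_\rho\le\sum_\pm\int_S\om_\pm G\om_\pm+C\le\sum_\pm\int_S\tilde\om_\pm G\tilde\om_\pm+C'\le\int_S\om_{\Theta_*\rho}G\om_{\Theta_*\rho}+C''.$$
The first inequality holds because $G\ge-C$. The second holds because $\Theta_\pm$ is Lipschitz, so that $G(x,y)\le G(\Theta_\pm x,\Theta_\pm y)+C$. The third holds because $G$ is bounded on $A_+\times A_-$. This proves (i).

\medskip\noindent(ii) A smooth triangulation identifies $S$ with a polyhedral surface by a bi-Lipschitz map. Take disjoint polyhedral annuli around two parallel non-separating simple closed curves. Let $A$ be one of them, with a piecewise affine homeomorphism $(\theta,s):A\to\R/\Z\times[0,1]$. Since the curve is non-separating, $H^1(S;\Z)\to H^1(A;\Z)$ is onto. By the homotopy extension property, $\theta$ extends to a continuous map $S\to\R/\Z$. Extend $s$ to a continuous real function on $S$.

Choose a subdivision in which $A$ is a full subcomplex, $(\theta,s)$ is affine on the triangles of $A$, and $\theta$ varies by less than $1/10$ on every triangle. Each triangle not contained in $A$ has a vertex outside $A$, and distinct vertices of $A$ have distinct images. So after a small generic displacement of the images of the vertices outside $A$, no triangle has collinear images of its vertices in the flat cylinder $\R/\Z\times\R$. Extend affinely over each triangle, and compose with $(\theta,s)\mapsto(\theta,\operatorname{dist}(s,2\Z))$. The result is a retraction onto $A$ that is affine and nondegenerate on each of finitely many pieces. It is therefore Lipschitz and satisfies the required area bound.
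\end{proof}

\section{Appendix B}

\begin{proof}[{\bf Proof (of Lemma \ref{mono})}]
We follow Struwe's argument \cite{St}. Write $c=c(\beta)$ and $m=c'(\beta)+2$. For small $h>0$ there is a filling $\gamma_h$ with $\JJ_{\beta+h}\circ\gamma_h\le c+mh$. Since $\JJ_{\beta+h}=\JJ_\beta+hE$, on the image of $\gamma_h$ we have
\begin{equation}\label{bound}
\JJ_\beta\le c+mh,\qquad\text{and}\qquad E\le m+1\ \text{ wherever }\ \JJ_\beta\ge c-h.
\end{equation}

Suppose that $c$ is not a critical value. We have $\nabla\JJ_\beta(u)=(\eta'(E(u))+\beta)u-\nabla\Phi(u)$, with $\beta>0$ and $\nabla\Phi$ compact. So bounded Palais--Smale sequences have convergent subsequences. Hence $\|\nabla\JJ_\beta\|$ is bounded away from zero on $\{E\le m+2,\ |\JJ_\beta-c|\le\ep_0\}$ for some $\ep_0>0$.

For every small $\ep>0$, the quantitative deformation lemma \cite[Lemma 2.3]{W} then gives a continuous map of $\bar H$ to itself with three properties. It does not increase $\JJ_\beta$, it fixes $\{\JJ_\beta<c-2\ep\}$, and it sends $\{E\le m+1,\ \JJ_\beta\le c+\ep\}$ into $\{\JJ_\beta\le c-\ep\}$. Choose $\ep$ so small that the image of $\gamma_0$ is fixed, and then $h$ with $mh\le\ep$. By \eqref{bound}, this map turns $\gamma_h$ into a filling on which $\JJ_\beta\le c-\min\{\ep,h\}$. This contradicts the definition of $c$.
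\end{proof}

\end{document}
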